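\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sk}{\mathfrak{S}_k}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Dual pairs for the spinor groups]{Casimir operators and dual pairs for the spinor groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
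We give a short proof of Koike's Schur--Weyl duality for $Pin(N)$ and $Spin(N)$ in the space $\Delta\otimes V^{\otimes k}$, where $\Delta$ is the spin module and $V$ the vector module. On the tensors killed by Clifford multiplication, the Casimir operators of $\so(N)$ and $\gl(N)$ differ by a constant. A sum of squares then shows that the highest weight vectors come from those of $\gl(N)$, and the theorem reduces to the classical duality. No invariant theory of $O(N)$ is used. As consequences we recover the two bases of the centralizer algebra indexed by generalized Brauer diagrams, their transformation matrices and their multiplication rules.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we reprove the duality theorem of K.~Koike for the spinor groups \cite[Theorems 10.3 and 10.8]{ko}. Let $V$ be the vector module of $O(N)$ and $\Delta$ the spin module. Koike cuts out a subspace $T^0_{k,s}$ of $\Delta\otimes V^{\otimes k}$ and shows that it is the multiplicity free sum of the $\Sk\times Pin(N)$ modules $\lam_{\Sk}\otimes[\Delta,\lam]$, where $\lam$ runs over the partitions of $k$ with at most $s$ rows. (See Definition \ref{def T0} and Theorems \ref{thm pin} and \ref{thm spin}.)

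The classical model is H.~Weyl's decomposition of the traceless tensors \cite{weyl}, together with R.~Brauer's description of the centralizer of $O(N)$ \cite{br}. Koike accordingly begins with the centralizer. He embeds the exterior powers of $V$ in $\End(\Delta)$, applies the invariant theory of $O(N)$, and rewrites the invariants in terms of projections and injections. He then identifies the summands by the restriction rule from $GL(N)$ to $O(N)$ and by tensor product formulas.

There are other approaches. For odd $N$, Sam and Snowden \cite[\S2.2]{ss} deduce the irreducibility of the summands from the presentation of a module which Sam and Weyman \cite{sw} construct by means of a spinor variety. McGovern \cite{mc} treats a tableau model by induction on $N$, using the orthogonal branching rules. The polynomial version of the decomposition \cite[\S4.2]{ls} rests on the irreducibility of the spaces of simplicial monogenics \cite{vsc}. The centralizer has been studied further by Laudone \cite{la}, who takes the spanning theorem from \cite{ko}, and by McNamara and Savage \cite{ms}.

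We go in the direction opposite to \cite{ko} and find the highest weight vectors first. The key result is Theorem \ref{thm key}: a highest weight vector of weight $1/2+\mu$ which is killed by Clifford multiplication is the vacuum vector of $\Delta$ tensored with a highest weight vector of $\gl(N)$. Its proof is one identity between Casimir operators followed by one sum of squares, and it is the same for all $k$ and $N$. Beyond the standard description of $\Delta$, we quote only complete reducibility, highest weight theory, Schur--Weyl duality for $GL(N)$ and the branching rule for $\Sk$. All of these can be found in \cite{fh}.

Several ingredients are borrowed. Lemma \ref{lem K} is essentially in \cite[\S2.2]{ss}. Recognizing a top component by its Casimir eigenvalue is a classical device, also familiar in the theory of monogenic polynomials. The expansion of the orthogonal Casimir operator in transpositions and contractions underlies \cite{na}, and the sum of the contractions is used in \cite{bgh} to construct the traceless projector. The step which we have not found in earlier work is the use of the sum of squares \eqref{eq sos}.

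The proof of the duality ends in Section \ref{sect dual}. In the last two sections we deduce the basis theorem for the centralizer (Theorem \ref{thm basis}) and compute the transformation matrices and the multiplication rules (Theorem \ref{thm rel}).

We work over $\C$. For the real form used in \cite{ko}, see Remark \ref{rem field}.

\section{Clifford algebras and the irreducible spin representations}

In this section we fix the notation and recall standard facts; see \cite[Lectures 19, 20]{fh}.

Let $N=2n$ or $2n+1$ with $n\geq1$, and put $\bar a=N+1-a$. The space $V$ has a basis $u_1,\dots,u_N$ and the bilinear form $(u_a,u_b)=\delta_{\bar a,b}$. Let $\Delta$ be the exterior algebra on $u_{\bar1},\dots,u_{\bar n}$, with its monomial basis $[I]$, $I\subseteq\{1,\dots,n\}$. Define a linear map $\gamma:V\to\End(\Delta)$ by
\[
\gamma(u_i)=\sqrt2\,\partial/\partial u_{\bar i},\qquad
\gamma(u_{\bar i})=\sqrt2\,u_{\bar i}\wedge{}\qquad(1\leq i\leq n)
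\]
and, for odd $N$, by $\gamma(u_{n+1})[I]=(-1)^{|I|}[I]$. Then
\begin{equation}\label{eq cliff}
\gamma(v)\gamma(w)+\gamma(w)\gamma(v)=2(v,w).
\end{equation}
For a list of vectors we put
\[
\gamma(v_1,\dots,v_r)=\frac1{r!}\sum_{\sigma\in\mathfrak S_r}\sgn(\sigma)\,\gamma(v_{\sigma(1)})\cdots\gamma(v_{\sigma(r)}).
\]
For even $N$, let $A[I]=(-1)^{|I|}[I]$ and let $\Delta^\pm$ be the $\pm1$ eigenspaces of $A$. For odd $N$, let $A=1$.

The group $Pin(N)$ is generated in the Clifford algebra by the vectors $v$ with $(v,v)=1$, and $Spin(N)$ is its even part. Such a $v$ acts on $\Delta$ by $\gamma(v)$ and on $V$ by the reflection in $v^\perp$. Hence
\begin{equation}\label{eq equiv}
g\,\gamma(w)\,g^{-1}=\det(g)\,\gamma(gw)\qquad(g\in Pin(N)),
\end{equation}
where the determinant is taken on $V$.

Let $E_{ab}$ be the matrix units of $\gl(N)$. The Lie algebra $\so(N)$ is spanned by the elements $F_{ab}=E_{ab}-E_{\bar b\bar a}$, and
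\begin{equation}\label{eq F}
F_{ab}\ \text{ acts on $\Delta$ by }\ \tfrac12\bigl(\delta_{ab}-\gamma(u_{\bar b})\gamma(u_a)\bigr).
\end{equation}
For both Lie algebras, highest weights refer to the upper triangular matrices. An $\so(N)$ weight is the list of the eigenvalues of $F_{11},\dots,F_{nn}$. The $i$-th coordinate of the weight of $[I]$ is $-1/2$ if $i\in I$ and $1/2$ otherwise, and $[\emptyset]$ is a highest weight vector.

Put $T_k=\Delta\otimes V^{\otimes k}$. Its weights lie in $(1/2+\mathbb Z)^n$. The irreducible modules with such weights are described by the partitions $\mu$ of length $\ell(\mu)\leq n$, as follows. Write $1/2+\mu=(1/2+\mu_1,\dots,1/2+\mu_n)$.

For $N=2n$, there are two $Spin(N)$ modules $(1/2+\mu)^\pm$. The first has highest weight $1/2+\mu$, and for the second the sign of the last coordinate is changed. The odd elements of $Pin(N)$ interchange them, and their sum is an irreducible $Pin(N)$ module $[\Delta,\mu]$.

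For $N=2n+1$, there is one $Spin(N)$ module, of highest weight $1/2+\mu$. The product $z$ of an orthonormal basis is central and generates $Pin(N)$ together with $Spin(N)$. It acts on $V$ by $-1$ and on $\Delta$ by a scalar $\zeta$. Our module has two extensions $[\Delta,\mu]_\pm$ to $Pin(N)$, on which $z$ acts by $\pm\zeta$. We allow the first factor of $T_k$ to be $\Delta_\ep=[\Delta,\emptyset]_\ep$ with either sign $\ep$. Since $z$ then acts on $T_k$ by $(-1)^k\ep\zeta$, only the extension $[\Delta,\mu]_{(-1)^k\ep}$ can occur in $T_k$, and we abbreviate it to $[\Delta,\mu]$.

In both cases, therefore, an $\Sk\times Pin(N)$ submodule $M$ of $T_k$ decomposes as
\begin{equation}\label{eq isotypic}
M\cong\bigoplus_{\ell(\mu)\leq n}H_\mu(M)\otimes[\Delta,\mu],
\end{equation}
where $H_\mu(M)$ is the $\Sk$ module of the $\so(N)$ highest weight vectors of weight $1/2+\mu$ in $M$.

\begin{defn}[{\cite[Definition 10.1]{ko}}]\label{def T0}
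For a nonempty set of positions $J=\{j_1<\dots<j_r\}\subseteq\{1,\dots,k\}$, the projection $\pr_J:T_k\to T_{k-r}$ is
\[
\pr_J(x\otimes v_1\otimes\dots\otimes v_k)=A^r\gamma(v_{j_r},\dots,v_{j_1})\,x\otimes\bigotimes_{j\notin J}v_j,
\]
and $\Alt_J$ antisymmetrizes the factors in the positions $J$. The contraction $C_{ij}:T_k\to T_{k-2}$ applies the bilinear form to the factors $i$ and $j$. For $0\leq s\leq\min(k,n)$, the space $T^0_{k,s}$ is the common kernel of all $\pr_J$, all $C_{ij}$, and all $\Alt_J$ with $|J|>s$.
\end{defn}

\begin{lem}\label{lem K}
The space $K_k=\bigcap_{i=1}^k\ker\pr_{\{i\}}$ is an $\Sk\times Pin(N)$ submodule of $T_k$. All $\pr_J$ and all $C_{ij}$ vanish on it.
\end{lem}

\begin{proof}
The first statement follows from \eqref{eq equiv}. A map which multiplies the spinor first by $\gamma(v_i)$, and then by some of the other $\gamma(v_j)$, factors through $\pr_{\{i\}}$. Up to the factor $A^r$, the map $\pr_J$ is a linear combination of such maps. By \eqref{eq cliff}, so is $C_{ij}$.
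\end{proof}

\section{Casimir operators and the highest weight vectors}

In this section we determine $H_\mu(K_k)$. Let $\so(N)$ act on all the factors of $T_k$, and let $\gl(N)$ act on $V^{\otimes k}$ alone. Their Casimir operators are
\[
\Omega_{\so}=\frac12\sum_{a,b}F_{ab}F_{ba},\qquad
\Omega_{\gl}=\sum_{a,b}E_{ab}E_{ba}.
\]
Put
\[
c(\alpha_1,\dots,\alpha_N)=\sum_{a=1}^N\alpha_a(\alpha_a+N+1-2a).
\]
Since $[E_{ab},E_{ba}]=E_{aa}-E_{bb}$, we have
\begin{equation}\label{eq gl}
\Omega_{\gl}=c(E_{11},\dots,E_{NN})+2\sum_{a<b}E_{ba}E_{ab}.
\end{equation}
On a highest weight vector of weight $\nu$, the operator $\Omega_{\so}$ has the usual eigenvalue $(\nu,\nu+2\rho)=\sum_{i\leq n}\nu_i(\nu_i+N-2i)$; see \cite[\S25.1]{fh}. So it acts on $V$ by $N-1$ and on $\Delta$ by a scalar $c_0$, and
\begin{equation}\label{eq so}
\Omega_{\so}=c_0+c(\mu)\quad\text{on }H_\mu(T_k).
\end{equation}
Here and below we extend $\mu$ by zeros to a list of length $N$.

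\begin{lem}\label{lem cas}
On $K_k$ we have $\Omega_{\so}=c_0+\Omega_{\gl}$.
\end{lem}

\begin{proof}
We expand both operators over the tensor factors. The operator $\sum E_{ab}\otimes E_{ba}$ is the transposition of $V\otimes V$, so
\[
\Omega_{\gl}=kN+2\sum_{i<j}(i\,j).
\]
In $\Omega_{\so}$, the single factors contribute $c_0+k(N-1)$. Each pair of factors contributes $\sum F_{ab}\otimes F_{ba}$, which equals $2\sum F_{ab}\otimes E_{ba}$ because $F_{\bar b\bar a}=-F_{ab}$. On $\Delta\otimes V$ (see \eqref{eq F}) and on $V\otimes V$, this operator is respectively
\begin{align*}
x\otimes v&\longmapsto x\otimes v-\sum_b\gamma(u_{\bar b})\gamma(v)x\otimes u_b,\\
v\otimes w&\longmapsto 2\,w\otimes v-2(v,w)\sum_b u_{\bar b}\otimes u_b.
\end{align*}
The subtracted terms factor through some $\pr_{\{i\}}$ or $C_{ij}$, so they vanish on $K_k$. What remains of $\Omega_{\so}$ is $c_0+k(N-1)+k+2\sum_{i<j}(i\,j)$.
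\end{proof}

\begin{thm}\label{thm key}
Let $\mu$ be a partition with $\ell(\mu)\leq n$, and let $Y_\mu$ be the space of the $\gl(N)$ highest weight vectors of weight $\mu$ in $V^{\otimes k}$. Then
\[
H_\mu(K_k)=[\emptyset]\otimes Y_\mu.
\]
\end{thm}

\begin{proof}
An element $y\in Y_\mu$ involves only $u_1,\dots,u_n$, and $\gamma(u_i)[\emptyset]=0$ for $i\leq n$. So $[\emptyset]\otimes y$ lies in $K_k$. As a product of highest weight vectors, it lies in $H_\mu(K_k)$.

Conversely, let $x\in H_\mu(K_k)$. By \eqref{eq so} and Lemma \ref{lem cas}, we have $(\Omega_{\gl}-c(\mu))x=0$. Give $T_k$ the hermitian inner product in which the monomials $t=[I]\otimes u_{a_1}\otimes\dots\otimes u_{a_k}$ are orthonormal. Then $E_{ba}$ is the adjoint of $E_{ab}$. Write $x=\sum x_t\,t$, and let $\alpha(t)=(\alpha_1,\dots,\alpha_N)$, where $\alpha_a$ is the number of factors $u_a$ in $t$. Taking the inner product with $x$ and using \eqref{eq gl}, we obtain
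\begin{equation}\label{eq sos}
0=\sum_t\bigl(c(\alpha(t))-c(\mu)\bigr)|x_t|^2+2\sum_{a<b}\|E_{ab}x\|^2.
\end{equation}

If $x_t\neq0$, then $t$ has weight $1/2+\mu$. This means that, for $i\leq n$, the difference $\alpha_i-\alpha_{\bar i}$ is $\mu_i+1$ if $i\in I$ and $\mu_i$ otherwise. In particular $\alpha_i\geq\mu_i\geq0$. Since $N+1-2a$ changes its sign under $a\mapsto\bar a$, it follows that
\[
c(\alpha(t))-c(\mu)=\sum_{i\leq n}(\alpha_i^2-\mu_i^2)+\sum_{a>n}\alpha_a^2+\sum_{i\in I}(N+1-2i)\ \geq\ 0,
\]
with equality only if $\alpha(t)=\mu$ and $I=\emptyset$. So every term of \eqref{eq sos} vanishes. Hence $x=[\emptyset]\otimes y$, where $y$ has $\gl(N)$ weight $\mu$ and $E_{ab}y=0$ for all $a<b$.
\end{proof}

\section{The dual pairs}\label{sect dual}

We say that two groups act on a space as a dual pair if the operators of each span the commutant of the other.

\begin{thm}\label{thm pin}
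For all $k$ and $0\leq s\leq\min(k,n)$, we have
\begin{equation}\label{eq main}
T^0_{k,s}\cong\bigoplus_{|\lam|=k,\ \ell(\lam)\leq s}\lam_{\Sk}\otimes[\Delta,\lam],
\end{equation}
and $\Sk$ and $Pin(N)$ act on this space as a dual pair. For $N=2n+1$ and first factor $\Delta_\ep$, the module $[\Delta,\lam]$ has the sign $(-1)^k\ep$, and $\Sk$ and $Spin(N)$ also act as a dual pair. Moreover $T^0_{k,\min(k,n)}=K_k$.
\end{thm}

\begin{proof}
By Schur--Weyl duality for $GL(N)$, the space $Y_\lam$ is the irreducible $\Sk$ module $\lam_{\Sk}$ if $|\lam|=k$, and is zero otherwise. So \eqref{eq isotypic} and Theorem \ref{thm key} give
\begin{equation}\label{eq K}
K_k\cong\bigoplus_{|\lam|=k,\ \ell(\lam)\leq n}\lam_{\Sk}\otimes[\Delta,\lam].
\end{equation}
By Lemma \ref{lem K}, $T^0_{k,s}$ is the common kernel in $K_k$ of the $\Alt_J$ with $|J|>s$. Their common kernel in $\lam_{\Sk}$ is a submodule, hence zero or everything. By the branching rule, $\lam_{\Sk}$ contains the sign character of $\mathfrak S_r$ exactly when $r\leq\ell(\lam)$. So this kernel is everything exactly when $\ell(\lam)\leq s$. This proves \eqref{eq main} and the last statement.

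The modules $\lam_{\Sk}$ are irreducible and pairwise inequivalent. So are the modules $[\Delta,\lam]$, and for odd $N$ they remain so under $Spin(N)$. The dual pair statements now follow from Schur's lemma and the density theorem.
\end{proof}

Next we turn to $Spin(2n)$. Put $T^{0,\pm}_{k,s}=T^0_{k,s}\cap(\Delta^\pm\otimes V^{\otimes k})$.

\begin{thm}\label{thm spin}
For $N=2n$ we have $T^0_{k,s}=T^{0,+}_{k,s}\oplus T^{0,-}_{k,s}$ and
\[
T^{0,\pm}_{k,s}\cong\bigoplus_{|\lam|=k,\ \ell(\lam)\leq s}\lam_{\Sk}\otimes(1/2+\lam)^\pm.
\]
On each of the two spaces, $\Sk$ and $Spin(2n)$ act as a dual pair.
\end{thm}

\begin{proof}
By Theorem \ref{thm key}, the summands $(1/2+\lam)^+$ of \eqref{eq main} are generated under $Spin(2n)$ by vectors in $[\emptyset]\otimes V^{\otimes k}$. So they lie in $\Delta^+\otimes V^{\otimes k}$. An odd element of $Pin(2n)$ carries them onto the summands $(1/2+\lam)^-$, and carries $\Delta^+$ onto $\Delta^-$. The dual pair statement follows as before.
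\end{proof}

\begin{rem}\label{rem field}
Koike's group is generated by the real vectors of square $\pm1$ in the split Clifford algebra. On $T_k$ its elements differ from elements of our group only by powers of $\sqrt{-1}$. The operators $F_{ab}$, the spaces $T^0_{k,s}$ and their subspaces of highest weight vectors are defined over $\mathbb Q(\sqrt2)$. Hence so are the above decompositions, and both theorems hold over $\mathbb R$.

In \cite[Definition 6.1]{ko} the projections are given by their matrices in the basis $[I]$. To see that his $T^0_{k,s}$ is ours, it is enough to compare the projections with $|J|=1$, which is immediate. Indeed, by \eqref{eq K} every equivariant map $T_k\to T_l$ with $l<k$ kills $K_k$, because $1/2+\lam$ is not a weight of $T_l$ when $|\lam|=k$.
\end{rem}

\section{The centralizer algebras and the generalized Brauer diagrams}

In this section we derive the invariant theory from \eqref{eq K}. Let $G$ be $Pin(2n)$ or $Spin(2n+1)$, and put $\mathbf{CP}^k_l=\Hom_G(T_k,T_l)$. For odd $N$ the action of $z$ shows that this is also the space of the $Pin(N)$ maps if the signs of the two spin modules have product $(-1)^{k+l}$. For the other choice of signs, every $Pin(N)$ map is zero.

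Fix an orthonormal basis $e_1,\dots,e_N$ of $V$. We describe a linear map $f:T_k\to T_l$ by its \emph{symbol}, the multilinear function $f(v_1,\dots,v_k;w_1,\dots,w_l)$ with values in $\End(\Delta)$ such that
\[
f(x\otimes v_1\otimes\dots\otimes v_k)=\sum_{b_1,\dots,b_l}f(v_1,\dots,v_k;e_{b_1},\dots,e_{b_l})\,x\otimes e_{b_1}\otimes\dots\otimes e_{b_l}.
\]
The map $f$ is $G$-equivariant exactly when its symbol is. By \eqref{eq equiv}, the function $A\gamma(v)$ is $G$-equivariant.

Let $\bv=(v_1,\dots,v_p)$ and $\bw=(w_1,\dots,w_q)$, and let a prime denote the reversal of a list. The maps which are written in coordinates in \cite[\S\S6, 7]{ko} have the symbols
\[
\pr_p=A^p\gamma(\bv'),\qquad \inj_q=A^q\gamma(\bw),\qquad \psi^p_q=A^{p+q}\gamma(\bv',\bw).
\]
They belong to $\mathbf{CP}^p_0$, $\mathbf{CP}^0_q$ and $\mathbf{CP}^p_q$ respectively.

\begin{defn}
A generalized Brauer diagram $d$ is a set of disjoint edges on the vertices $v_1,\dots,v_k,w_1,\dots,w_l$. Suppose that $p$ of the $v_i$ and $q$ of the $w_j$ are isolated. The symbol of $d_{inv}\in\mathbf{CP}^k_l$ is the product of the scalar products along the edges, multiplied by $\psi^p_q$ evaluated at the isolated vertices. The element $d_{rt}$ is defined in the same way, with $\inj_q\circ\pr_p$ in place of $\psi^p_q$.
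\end{defn}

Note that $d_{inv}=0$ if $d$ has more than $N$ isolated vertices.

\begin{thm}\label{thm basis}
Each of the families $\{d_{inv}\}$ and $\{d_{rt}\}$ spans $\mathbf{CP}^k_l$. If $k+l\leq N+1$, the $d_{inv}$ with at most $N$ isolated vertices form a basis. If $k+l\leq N$, and in particular if $k,l\leq n$, both families are bases.
\end{thm}

\begin{proof}
We claim that an equivariant symbol in $m$ variables $y_1,\dots,y_m$ is a linear combination of the products $A^m\gamma(y_{\sigma(1)})\cdots\gamma(y_{\sigma(m)})$. Regard it as a $G$-map $f:T_m\to\Delta$. For $m=0$ the claim is Schur's lemma. For $m>0$, \eqref{eq K} shows that $f$ kills $K_m$, which is the kernel of the $G$-map
\[
(\pr_{\{1\}},\dots,\pr_{\{m\}}):T_m\longrightarrow T_{m-1}^{\oplus m}.
\]
By complete reducibility, $f=\sum_if_i\circ\pr_{\{i\}}$ with $G$-maps $f_i:T_{m-1}\to\Delta$. The claim follows by induction.

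Now let $m=k+l$. Consider a product of $A^m$, some scalar products and $j$ factors $\gamma(y_i)$, in which each variable occurs once. Let $d$ be the diagram whose edges are the scalar products. By \eqref{eq cliff}, the factors $\gamma(y_i)$ anticommute modulo products of the same kind with smaller $j$. Modulo those, our product equals $\pm d_{inv}$, and also $\pm d_{rt}$. By induction on $j$, both families span.

Let $k+l\leq N+1$ and let $d$ have at most $N$ isolated vertices. Then $d$ has at most $N$ connected components. Assign distinct vectors $e_a$ to the components, and evaluate the symbols at these vectors. The value of $d_{inv}$ is invertible. For any other diagram $\tilde d$, the value of $\tilde d_{inv}$ is zero. Indeed, if $\tilde d$ has an edge not in $d$, a scalar product vanishes. Otherwise both ends of some edge of $d$ are isolated in $\tilde d$, and the alternating factor has a repeated argument. This proves the linear independence. The last statement follows by counting.
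\end{proof}

\section{Relations between the equivariant homomorphisms}

In this section we compute the transformation matrices and the products. The first two formulas below are forms of Wick's theorem for Clifford algebras.

For a map $h$ with a symbol in $p-i$ and $q-i$ variables, consider the symbol
\begin{equation}\label{eq iphi}
\sum_{|I|=|J|=i}\sgn(I)\sgn(J)\,\det\bigl((v_a,w_b)\bigr)_{a\in I,\,b\in J}\;h(\bv_{I^c};\bw_{J^c}).
\end{equation}
Here $I\subseteq[1,p]$ and $J\subseteq[1,q]$, the lists $\bv_{I^c}$ and $\bw_{J^c}$ consist of the remaining variables, and $\sgn(I)$ is the sign of the shuffle which moves $I$ to the front. We call the resulting map ${}^i\phi^p_q$ if $h=\inj_{q-i}\circ\pr_{p-i}$, and ${}^i\psi^p_q$ if $h=\psi^{p-i}_{q-i}$. These are signed sums of elements $d_{rt}$ and $d_{inv}$ respectively. Put $\theta=(-1)^N$ and $(x)_t=x(x-1)\cdots(x-t+1)$.

\begin{thm}\label{thm rel}
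For all $p,q\geq0$, with $i$ running from $0$ to $\min(p,q)$, we have
\begin{align}
\psi^p_q&=\sum_i\theta^{(p-i)(q-i)}\;{}^i\phi^p_q,\label{eq r1}\\
\inj_q\circ\pr_p&=\theta^{pq}\sum_i(-1)^i\;{}^i\psi^p_q.\label{eq r2}
\end{align}
For $t\geq0$, let $\inj_{[1,q+t]}=\inj_{q+t}\otimes\mathrm{id}:T_p\to T_{q+t+p}$ and $\kappa=(-\theta)^{(p+t)(q+t)}(-1)^{qt}$. Then
\begin{multline}\label{eq r3}
\pr_{[q+1,q+t+p]}\circ\inj_{[1,q+t]}\\
=\kappa\sum_i\theta^{(p-i)(q-i)}\Bigl(\sum_{u=0}^i\binom iu(N-p-q+u)_t\Bigr)\,{}^i\phi^p_q.
\end{multline}
\end{thm}

\begin{proof}
All the symbols are alternating in $\bv$ and in $\bw$. So we may assume that each list consists of distinct vectors $e_a$, that $v_a=w_a$ for $a\leq j$, and that the lists have no other common member. Put $R=A^{p+q}\gamma(\bv')\gamma(\bw)$.

In \eqref{eq iphi} only the terms with $I=J\subseteq[1,j]$ survive. For these, $\gamma(\bv_{I^c}')\gamma(\bw_{I^c})=\gamma(\bv')\gamma(\bw)$, since $\gamma(e_a)^2=1$. Interchanging the two factors on the left gives the sign $(-1)^{(p-i)(q-i)-(j-i)}$. Also $\gamma(v)A=-\theta A\gamma(v)$, and $\gamma(\bv'_{I^c},\bw_{I^c})=0$ unless $i=j$. So the values of the symbols are
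\[
{}^i\phi^p_q=\theta^{(p-i)(q-i)}(-1)^{j-i}\binom ji R,\qquad {}^i\psi^p_q=\delta_{ij}R.
\]
The left-hand sides of \eqref{eq r1} and \eqref{eq r2} are ${}^0\psi^p_q$ and ${}^0\phi^p_q$, and both formulas follow.

The left-hand side of \eqref{eq r3} has the symbol
\[
\sum_{\be}A^{p+t}\gamma(\bv',\be')\,A^{q+t}\gamma(\bw,\be),
\]
where $\be$ runs over the lists of $t$ vectors $e_a$. A term vanishes unless these vectors are distinct and occur in neither $\bv$ nor $\bw$, and then it equals $\kappa R$. The sum is therefore $\kappa\,(N-p-q+j)_t\,R$. So \eqref{eq r3} is the binomial inversion formula
\[
g(j)=\sum_i(-1)^{j-i}\binom ji\sum_u\binom iu g(u)
\]
for $g(u)=(N-p-q+u)_t$.
\end{proof}

\begin{rem}
The formulas \eqref{eq r1} and \eqref{eq r2} are the transformation formulas of \cite[Theorem 7.2]{ko}, without the assumption $p,q\leq n$. Theorem \ref{thm rel} also gives the seven multiplication rules of \cite[Theorem 8.1]{ko}, because a symbol does not depend on which variables are regarded as inputs. Rule (5) there is \eqref{eq r3}, with $p+t$ renamed $p$. Up to a reordering of the variables, rules (1) and (2) are its cases $q=0$ and $p=0$, rules (3) and (4) are \eqref{eq r2}, and rules (6) and (7) are \eqref{eq r1}.
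\end{rem}

\end{document}
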